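\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Filter}{\textnormal{\textsc{Filter}}}

\title{A Short Proof That Planted Cliques\\ Can Be Found in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the planted clique problem, $k$ random vertices of $\G(n,\frac12)$ are
joined into a clique, and the task is to name them. Mardia, Asi and
Chandrasekher proved that $o(n^2)$ time suffices when $k=\omega(\sqrt n)$, and
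that $\widetilde O((n/k)^3+n)$ time suffices when $k\ge 8\sqrt{n\log n}$. Their
proof uses three algorithms, a two-pass clique completion routine, and a theorem
of Feige and Ron. We ask:
\begin{enumerate}
\item \emph{Can a single argument give all of their running times?}
\item \emph{Can that argument rest on standard tail bounds alone?}
\end{enumerate}
Both answers are yes. For every $k\ge 12\sqrt n$, one deterministic algorithm
finds the clique in time $O(\delta n^2+(n/k)^3\log^2 n+n\log n)$ with failure
probability at most $8\delta$, where $\delta=\max\{e^{-k^2/(22n)},1/n\}$. The
proof is one lemma about degree thresholding, followed by a short induction.
\end{abstract}

\section{Introduction}

The planted clique problem asks for a clique of size $k$ hidden in the random
graph $\G(n,\frac12)$. All known polynomial time algorithms need
$k=\Omega(\sqrt n)$. Once $k$ is a large constant times $\sqrt n$, time $O(n^2)$,
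which is linear in the input, is enough \cite{FR10,DGP14}.

Mardia, Asi and Chandrasekher \cite{MAC20} discovered that just above this
threshold most of the input need not be read. Their main result, Theorems 2--4
of that paper, is that the clique can be recovered with the following
guarantees.
\begin{itemize}
\item[(A)] For $k\ge 8\sqrt{n\log n}$, given any $L\ge 4n(\log n)^2/k$: time
$O(nL+n\log n)$ and failure probability $O(\log^2 n/\sqrt n)$.
\item[(B)] For $32\sqrt{n\log n}\le k\le n$, given $k$: time
$O((n/k)^3\log^3 n+n\log n)$ and failure probability $O(\log^2 q/\sqrt q)$,
where $q=512(n/k)\log n$.
\item[(C)] For $k=\omega(\sqrt n)$ with $k=o(\sqrt{n\log n})$, given $k$: time
$O\big((n^3/k^2)\,e^{-k^2/(24n)}\big)$ and failure probability at most
$\frac13+o(1)$.
\end{itemize}
Each item has its own algorithm and analysis. The algorithm for (B) runs the one
for (A) on a subsample. The algorithm for (C) builds a smaller instance and hands
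it to the solver of Feige and Ron \cite{FR10}. All three end with a completion
routine that is proved correct for adversarially chosen seeds. Our question is
how much of this apparatus the result needs.

\subsection{Our Contribution}

\textbf{One algorithm and one proof:}
Theorem~\ref{thm:main} treats all $k\ge 12\sqrt n$ at once and implies (A), (B)
and (C) (Corollary~\ref{cor:mac}). Its proof imports only Markov's inequality and
two Chernoff--Hoeffding bounds. It calls no other planted clique algorithm, and
clique completion takes a single union bound.

\textbf{Sharper guarantees:}
At no extra cost, the failure probability falls to $O(1/n)$ in (A) and (B), and
to $o(1)$ in (C). In (B), $\log^3 n$ becomes $\log^2 n$. The sizes between the
ranges of (C) and (A) are covered. The algorithm is deterministic and needs only
a lower bound on the clique size, whereas the algorithm for (C) in \cite{MAC20}
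asks for that size up to an additive $o(\sqrt n)$.

The conditional lower bounds of \cite{MAC20} are separate from the recovery
theorem, and we do not revisit them.

\subsection{Open problems}

\begin{enumerate}
\item Is recovery possible in time $O(n^{2-\epsilon})$, with $\epsilon>0$ fixed,
for some $k=o(\sqrt{n\log n})$? Our theorem does not settle this question from
\cite{MAC20}.
\item How far can the constant $1/22$ in the exponent be raised? We chose it only
to exceed the $1/24$ in (C).
\end{enumerate}

\section{Related work}

The problem goes back to Jerrum \cite{Jer92} and Ku\v{c}era \cite{Kuc95}, and the
latter observed that degrees reveal the clique when $k\ge C\sqrt{n\log n}$.
Cliques of size $\Theta(\sqrt n)$ were first found by a spectral method
\cite{AKS98}, and later in linear or nearly linear time \cite{FR10,DGP14,DM15}.
See \cite{KM26} for recent tradeoffs between $k/\sqrt n$ and polynomial running
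time.

The components of our algorithm are known. Dekel, Gurel-Gurevich and Peres
\cite{DGP14} iterate a degree filter, each time on unexposed edges. The closest
precursor is the small-space algorithm of Mardia \cite{Mar20}, which runs such a
filter along fixed disjoint intervals of vertices. Its first intervals have
length $\Theta(n)$, and it ends with a two-stage completion routine. The idea of
saving time by filtering only an $e^{-\Theta(k^2/n)}$ fraction of the vertices
comes from the proof of (C) in \cite{MAC20}.

Our completion step is that of R\'acz and Schiffer \cite{RS19}, who count queries
and allow unbounded computation. They find all clique vertices in a fixed set by
exhaustive search, then take the common neighbours of the lowest-numbered ones.
For large $k$, our filter makes the same pattern of queries as the subsampled
degree test used for detection in \cite{MAC20,MVW24}; see also \cite{HMP21}.

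What we add is an invariant, and a choice of interval lengths, under which these
components give both sublinear regimes by the same calculation.

\section{Our techniques}

Write $K$ for the clique and $r=n/k$. To test whether a vertex lies in $K$, count
its neighbours in a reference set $S$. The signal is of order $|S\cap K|$ and the
noise is of order $\sqrt{|S|}$. So if $|S\cap K|^2/|S|$ is a large constant times
$t$, the test errs on at most an $e^{-t}$ fraction of fresh vertices.

\textbf{Doubling the ratio:}
Apply the test to a fresh block of $b$ vertices. About $b/r$ clique vertices
survive, along with at most $be^{-t}$ others. The ratio of the surviving set is
therefore at least of order
\[
\frac{(b/r)^2}{b/r+be^{-t}}=\frac{b}{r(1+re^{-t})}.
\]
Thus a block of size $O(tr+tr^2e^{-t})$ yields a reference set with $t$ doubled.
The two terms of this size produce the running times in (B) and (C),
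respectively.

\textbf{Completing the clique:}
Once $t\ge\ln n$, an $e^{-t}$ fraction of a block is less than one vertex. The
survivors are then \emph{exactly} the clique vertices of that block. This set is
determined by $K$ alone, so we need no protection against seeds that are
correlated with the random edges.

\section{Notation and Technical Definitions}

The vertex set is $[n]=\{1,\dots,n\}$. We write $\log$ for the binary logarithm
and $\ln$ for the natural one. Throughout, $n$ exceeds a sufficiently large
absolute constant. For distinct vertices $u,v$, put $A_{uv}=1$ if they are
adjacent and $A_{uv}=-1$ otherwise.

\begin{definition}[Planted clique distribution $\G(n,\frac12,k^*)$]
Draw a uniformly random set $K\subseteq[n]$ of size $k^*$. Given $K$, the pairs
inside $K$ have $A_{uv}=1$, and all other pairs receive independent uniform
signs.
\end{definition}

\begin{definition}[Strong set]
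A nonempty set $S\subseteq[n]$ is \emph{$t$-strong} if $|S\cap K|^2\ge 16t|S|$.
\end{definition}

\subsection{Model of Computation}

As in \cite{MAC20}, reading an entry of $A$ or manipulating a vertex name costs
one step. We also charge one step for each arithmetic operation. Non-integer
arithmetic is used only to set $O(\log\log n)$ block sizes and thresholds.

\section{Algorithms}

\subsection{Degree Filtering}

For disjoint sets $S,B\subseteq[n]$ and $t>0$, define
\[
\Filter(S,B,t)=\Big\{v\in B:\ \sum_{u\in S}A_{uv}\ge 2\sqrt{t|S|}\Big\}.
\]

\begin{lemma}[Correctness of one round]\label{lem:filter}
Fix $K$ and disjoint sets $S,B$, with $S$ being $t$-strong. With probability at
least $1-2e^{-t}$ over the entries between $S$ and $B$, the set
$S'=\Filter(S,B,t)$ satisfies
\begin{equation}\label{eq:accurate}
|S'\setminus K|\le e^{-t}|B|
\qquad\text{and}\qquad
|(K\cap B)\setminus S'|\le e^{-t}|K\cap B|.
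\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=2\sqrt{t|S|}$, so that $|S\cap K|\ge2\theta$. A vertex of
$B\setminus K$ is accepted only if a sum of $|S|$ independent uniform signs
reaches $\theta$. A vertex of $B\cap K$ is rejected only if a sum of
$|S\setminus K|$ such signs falls below $-\theta$. By Lemma~\ref{lem:signs},
either error has probability at most $e^{-\theta^2/(2|S|)}=e^{-2t}$. The two
left-hand sides in \eqref{eq:accurate} thus have expectations at most
$e^{-2t}|B|$ and $e^{-2t}|K\cap B|$. Apply Markov's inequality to each.
\end{proof}

\subsection{One algorithm for finding cliques of size
\texorpdfstring{$k\ge12\sqrt n$}{k >= 12 sqrt(n)}}

\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{The matrix $A$, and a real number $k$ with $12\sqrt n\le k\le|K|$}
\KwOut{Clique $K$}
Replace $k$ by $\min\{k,n/10\}$ and set $r=n/k$\;
Set $t_j=2^{j-1}\min\{k^2/(22n),\ \ln n\}$ for $j\ge1$, and let $J$ be the least
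$j$ with $t_j\ge\ln n$\;
Let $B_0,B_1,\dots,B_J$ be consecutive disjoint intervals of $[n]$, with
$|B_0|=\lceil 20t_1r^2\rceil$ and
$|B_j|=\lceil 200\,t_j\,r(1+re^{-t_j})\rceil$ for $j\ge1$\;
Set $S_0=B_0$, and in round $j=1,\dots,J$ set $S_j=\Filter(S_{j-1},B_j,t_j)$\;
Let $Q$ be the $\lceil2\log n\rceil$ smallest elements of $S_J$ (all of $S_J$ if
there are fewer)\;
\KwRet $Q$ together with every vertex adjacent to all of $Q$\;
\caption{\textsc{Filter-And-Complete}}
\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $12\sqrt n\le k\le k^*\le n$ and $\delta=\max\{e^{-k^2/(22n)},\,1/n\}$. Given
$k$ and a graph drawn from $\G(n,\frac12,k^*)$, Algorithm~\ref{alg:main} always
runs in time
\[
O\big(\delta n^2+(n/k)^3\log^2n+n\log n\big),
\]
and it returns $K$ with probability at least $1-8\delta$.
\end{theorem}

\begin{proof}
For every $k\ge n/10$, we have $\delta=1/n$ and the stated time is $O(n\log n)$.
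By line 1 we may therefore assume $k\le n/10$. Then
\[
10\le r\le\sqrt n,\qquad t_1\ge6,\qquad e^{-t_1}=\delta,\qquad t_1r^2\le n/22.
\]
The numbers $t_j$ double up to $t_J<2\ln n$, while $t_je^{-t_j}$ and $e^{-t_j}$
at least halve at each step. Hence
\begin{equation}\label{eq:sums}
\sum_{j=1}^J t_j\le4\ln n,\qquad
\sum_{j=1}^J t_je^{-t_j}\le2t_1\delta,\qquad
\sum_{j=1}^J e^{-t_j}\le2\delta.
\end{equation}

\textbf{Runtime Analysis:}
Let $m=|B_1|+\dots+|B_J|$. By \eqref{eq:sums},
\[
m\le 400t_1r^2\delta+800r\ln n+J\le19\delta n+O(r\log n).
\]
So $|B_0|+m\le(\frac{10}{11}+19e^{-6}+o(1))n<n$, and the blocks fit inside $[n]$.
Round $j$ costs $O(|B_{j-1}||B_j|)$, so all rounds together cost
$O((|B_0|+m)m)$. Moreover $|B_0|+m=O(r^2\log n)$, because $t_1\le\ln n$. Using
one bound on $|B_0|+m$ for each term of the bound on $m$ gives
\[
(|B_0|+m)\,m\le n\cdot19\delta n+O(r^2\log n)\cdot O(r\log n).
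\]
Lines 5 and 6 cost $O(n\log n)$. This proves the time bound.

\textbf{Correctness Analysis:}

\textbf{Step 1} (Every block meets the clique often enough.)
The variable $|K\cap B_j|$ is hypergeometric with mean at least $|B_j|/r$. This is
at least $200t_j$ for $j\ge1$, and at least $20t_1r\ge200t_1$ for $j=0$. By
Lemma~\ref{lem:hyper} and \eqref{eq:sums}, except with probability $3\delta$,
\begin{equation}\label{eq:spread}
|K\cap B_j|\ge0.9\,|B_j|/r\qquad\text{for all }0\le j\le J.
\end{equation}
Fix any $K$ satisfying \eqref{eq:spread}. From now on only the edges are random.

\textbf{Step 2} (Each round doubles the strength.)
The set $S_0$ is $t_1$-strong, since
$|K\cap B_0|^2/|B_0|\ge0.81|B_0|/r^2\ge16t_1$.

Call round $j$ \emph{accurate} if \eqref{eq:accurate} holds with
$(S',B,t)=(S_j,B_j,t_j)$. Suppose it is, and let $x=|S_j\cap K|$. By
\eqref{eq:accurate} and \eqref{eq:spread},
\[
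x\ge(1-e^{-6})\,\frac{0.9|B_j|}{r}\ge\frac{|B_j|}{2r}
\qquad\text{and}\qquad
|S_j|\le x+e^{-t_j}|B_j|\le2x(1+re^{-t_j}).
\]
Therefore
\[
\frac{x^2}{|S_j|}\ \ge\ \frac{|B_j|}{4r(1+re^{-t_j})}\ \ge\ 50t_j\ \ge\ 16t_{j+1},
\]
so $S_j$ is $t_{j+1}$-strong.

Now condition on the entries read before round $j$. They determine $S_{j-1}$ and
whether the earlier rounds were accurate, and none of them involves a vertex of
$B_j$. If the earlier rounds were accurate, then $S_{j-1}$ is $t_j$-strong and
Lemma~\ref{lem:filter} applies. So round $j$ is the first inaccurate round with
probability at most $2e^{-t_j}$. By \eqref{eq:sums}, all rounds are accurate
except with probability $4\delta$.

\textbf{Step 3} (The last round is exact.)
Let $Q^*$ be the $\lceil2\log n\rceil$ smallest elements of $K\cap B_J$. There
are enough of them, since \eqref{eq:spread} gives $|K\cap B_J|\ge180\ln n$. The
set $Q^*$ depends only on $K$. Conditioned on $K$ alone, the probability that
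some vertex outside $K$ is adjacent to all of $Q^*$ is therefore at most
$n2^{-2\log n}=1/n\le\delta$.

Suppose there is no such vertex and round $J$ is accurate. Since
$e^{-t_J}|B_J|\le|B_J|/n<1$, both error counts in \eqref{eq:accurate} are zero.
Hence $S_J=K\cap B_J$, so $Q=Q^*$ and the output is $K$. A union bound over the
three steps gives failure probability at most $3\delta+4\delta+\delta=8\delta$.
\end{proof}

\begin{remark}
Only Step 1 uses the distribution of $K$, and Lemma~\ref{lem:hyper} also covers
binomial variables. So the theorem holds in the iid model of \cite{MAC20} too,
where vertices join $K$ independently with a common probability $p\ge k/n$.
\end{remark}

\subsection{The guarantees of Mardia, Asi and Chandrasekher}

\begin{corollary}\label{cor:mac}
Algorithm~\ref{alg:main} achieves \textup{(A)}, \textup{(B)} and \textup{(C)},
with failure probabilities at most $8/n$, $8/n$ and $o(1)$ respectively.
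\end{corollary}

\begin{proof}
(A) Give the algorithm $\hat k=\max\{8\sqrt{n\log n},\,4n(\log n)^2/L\}$, which
is a lower bound on the clique size. Then $\delta=1/n$, and
$(n/\hat k)^3\log^2n=(n/\hat k)^2\cdot n(\log n)^2/\hat k\le nL$.

(B) Give it $k$. Again $\delta=1/n$, so the time is
$O((n/k)^3\log^2n+n\log n)$. Also $8/n=O(\log^2q/\sqrt q)$, because
$2\le q\le n$.

(C) Give it $k$, and put $y=k^2/n$, so that $y\to\infty$ and $y=o(\log n)$. Then
$\delta=e^{-y/22}$ tends to $0$ and equals $n^{-o(1)}$. The term $\delta n^2$
thus dominates the other two, which are $O(n^{3/2}\log^2n)$. Finally,
$n^2e^{-y/22}=o\big((n^2/y)\,e^{-y/24}\big)$.
\end{proof}

\section{Auxiliary Lemmas}

These are the two textbook tail bounds used above.

\begin{lemma}[{\cite[Theorem 2]{Hoe63}}]\label{lem:signs}
Let $s\ge1$ and $\theta>0$. If $X$ is a sum of at most $s$ independent uniform
signs, then $\Prob(X\ge\theta)=\Prob(X\le-\theta)\le e^{-\theta^2/(2s)}$.
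\end{lemma}

\begin{lemma}[{\cite[Theorems 2.1 and 2.10]{JLR00}}]\label{lem:hyper}
If $X$ is binomial or hypergeometric with mean $\mu>0$, then
$\Prob(X\le\mu-a)\le e^{-a^2/(2\mu)}$ for all $a\ge0$. In particular,
$\Prob(X\le0.9\mu)\le e^{-\mu/200}$.
\end{lemma}

\end{document}
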